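\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Recognizing rank metric codes by counting the bases of a $q$-matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper proves an inverse theorem for $q$-matroids. Suppose that in a $q$-matroid of rank $k$ a proportion at least $q^{-s}$ of the $k$-dimensional subspaces are not bases. Then restriction and contraction by $O(s^4)$ dimensions turns it into the $q$-matroid of an $\F_{q^m}$-linear rank metric code with $m\leq 2s+2$. The bounds do not depend on $q$, on the rank or on the dimension. Also, we show that the products $\prod_{j\geq1}(1-q^{-mj})$ are the exact thresholds for the degree of the field.
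\end{abstract}

Jurrius and Pellikaan \cite{JP} showed that every linear rank metric code gives a $q$-matroid, and asked whether every $q$-matroid arises in this way. The answer is no \cite{GJ,CJ}, and in fact almost none do \cite{DK}. This leaves the question of what forces an abstract $q$-matroid to come from a code. We show that one number is enough to detect this: the number of bases. In every $q$-matroid, either almost all subspaces of the right dimension are bases, or the $q$-matroid is, apart from a bounded number of dimensions, that of a code over an extension field of bounded degree. Neither representability nor the absence of any minor is assumed. The field and the code are constructed from the rank function. \\

The closest earlier results concern ordinary matroids. The idea that a matroid without a large uniform minor should be close to an algebraic one is central in the work of Geelen, Gerards and Whittle \cite{GGW}, and Geelen and Nelson \cite{GN} prove a theorem of this kind for matroids with a spanning projective geometry. The relation between uniform minors and the number of bases is studied in \cite{PP,PWW}. For ordinary matroids, however, a count of bases alone implies no such structure, see Remark \ref{r-ordinary}. \\

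The main theorems are stated in Section \ref{sec-bases} and proved in Sections \ref{sec-random} to \ref{sec-degree}. Apart from basic facts on $q$-matroids, their proofs use only Wedderburn's theorem that a finite division ring is a field. We end with consequences for codes and uniform minors, and with some open questions.

\section{Rank function and minors}

We recall the notions we need from \cite{JP,BCJ,CJ}. They go back to Crapo \cite{Crapo}. Throughout, $E$ is a vector space of dimension $n$ over the finite field $\F_q$.

\begin{definition}
A \emph{$q$-matroid} $M=(E,r)$ is given by an integer-valued function $r$ on the subspaces of $E$ that is increasing and satisfies $0\leq r(A)\leq\dim A$ and
\[ r(A+B)+r(A\cap B)\leq r(A)+r(B). \]
We write $k=r(E)$. The \emph{corank} of $A$ is $\kappa(A)=k-r(A)$ and its \emph{nullity} is $\nu(A)=\dim A-r(A)$.
\end{definition}

A subspace of nullity $0$ is \emph{independent}. A \emph{basis} of $A$ is an independent subspace of $A$ of rank $r(A)$, and a basis of $M$ is a basis of $E$. The \emph{closure} $\cl(A)$ is the largest subspace that contains $A$ and has the same rank. A \emph{flat} is a subspace equal to its closure. Intersections of flats are flats. By a \emph{hyperplane} we always mean a flat of corank $1$; its codimension can be large. We call $M$ \emph{loopless} if $\cl(\mathbf{0})=\mathbf{0}$.

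Put $r(X|A)=r(X+A)-r(A)$. This number does not increase when $A$ grows. We call $X$ and $Y$ \emph{skew} if $r(X+Y)=r(X)+r(Y)$. In that case every subspace of $X$ is skew to every subspace of $Y$. \\

For $A\subseteq B$, the \emph{minor} $M[A,B]$ is the $q$-matroid on $B/A$ in which $X/A$ has rank $r(X)-r(A)$. We abbreviate $M|B=M[\mathbf{0},B]$ and $M/A=M[A,E]$. The \emph{depth} of $M[A,B]$ is the number of dimensions that were removed, $\dim A+\codim B$.

The \emph{dual} $M^*$ is the $q$-matroid on $E$ in which $A^\perp$ has corank $\nu(A)$. Its bases are the orthogonal complements of the bases of $M$, and the dual of $M[A,B]$ is isomorphic to $M^*[B^\perp,A^\perp]$. \\

Let $L$ be a finite extension of $\F_q$. We identify a word $\mathbf{c}\in L^n$ with the $\F_q$-linear map $\mathbf{y}\mapsto\mathbf{c}\cdot\mathbf{y}$ from $E=\F_q^n$ to $L$. A \emph{rank metric code} is then an $L$-linear space $C$ of such maps, and its $q$-matroid $M(C)$ has rank function
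\[ r(A)=\dim_L C-\dim_L\{f\in C:f(A)=0\}. \]
Such $q$-matroids are \emph{representable over $L$}. The minor $M(C)[A,B]$ is represented by the code $\{f|_B:f\in C,\ f(A)=0\}$, which is obtained by shortening and puncturing. The dual $M(C)^*$ is represented by $C^\perp$.

\begin{definition}
An \emph{$m$-step} of $M$ is a pair $A\subseteq B$ such that $M[A,B]$ is loopless of rank $1$ and dimension $m$. The \emph{width} $w(M)$ is the largest $m$ for which $M$ has an $m$-step, or $0$ if $k=0$. We call $M$ \emph{$m$-balanced} if $\dim X\leq m\cdot r(X)$ for all $X$, with equality for $X=E$.
\end{definition}

An $m$-step contains an $m'$-step whenever $1\leq m'\leq m$, and the width does not increase when we take minors. In an $m$-balanced $q$-matroid, every subspace $F$ satisfies
\begin{equation}\label{eq-balanced}
\codim F\geq m\cdot\kappa(F).
\end{equation}

\begin{lemma}\label{l-width}
If $k>0$, then $w(M)$ is the largest codimension of a hyperplane. For flats $F\subseteq G$ we have $\dim(G/F)\leq w(M)\cdot r(G|F)$. If $M$ is representable over $\F_{q^m}$, then $w(M)\leq m$.
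\end{lemma}
\begin{proof}
A hyperplane and $E$ form a step. Conversely, let $A\subseteq B$ be a step and choose $J$ with $\dim J=r(J|B)=\kappa(B)$. Then $H=\cl(A+J)$ is a hyperplane. Adding any vector of $B\setminus A$ to $A+J$ gives rank $k$, so $H\cap B=A$ and $\codim H\geq\dim(B/A)$. \\
For the second statement, take a maximal chain of flats from $F$ to $G$. For the third, note that a hyperplane of $M(C)$ is the kernel of a codeword.
\end{proof}

\begin{example}\label{ex-spread}
Let $E=\F_{q^m}^h$ and let $r(A)$ be the dimension of the $\F_{q^m}$-span of $A$. We denote this $q$-matroid by $D_{h,m}$. It is representable over $\F_{q^m}$ and $m$-balanced of rank $h$. Its flats of rank $1$ form a Desarguesian spread.
\end{example}

\section{The number of bases}\label{sec-bases}

Let $b(M)$ be the proportion of bases among the $k$-dimensional subspaces of $E$. Note that $b(M^*)=b(M)$, and that $b(M)=1$ if and only if $M$ is the uniform $q$-matroid $U_{k,n}$. Our main result describes the $q$-matroids for which $b(M)$ is not very close to $1$.

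\begin{theorem}\label{t-main}
Let $s\geq1$ be an integer and let $M$ be a $q$-matroid with $b(M)\leq1-q^{-s}$. Then $M$ has a minor of depth at most $48(s+2)^4$ that is representable over $\F_{q^m}$ for some $m\leq2s+2$.
\end{theorem}

The number of bases also gives a sharp bound on the degree of the field. Put
\[ \beta_m=\prod_{j=1}^\infty(1-q^{-mj}). \]

\begin{theorem}\label{t-degree}
Let $m\geq2$ and $s\geq1$ be integers and let $M$ be a $q$-matroid with $b(M)\leq\beta_m-q^{-s}$. Then $M$ has a minor of depth $O(m^6s^6)$ that is representable over an extension of $\F_q$ of degree less than $m$. The implied constant is absolute.
\end{theorem}

Before proving these theorems, we look at how far they could be improved. First of all, the number $\beta_m$ is best possible.

\begin{example}\label{ex-sharp}
Let $m\geq2$. The probability that $h$ random vectors of $\F_{q^m}^h$ are independent over $\F_{q^m}$ is $\prod_{j\leq h}(1-q^{-mj})$. The probability that they are independent over $\F_q$ tends to $1$ as $h$ grows. So $b(D_{h,m})$ tends to $\beta_m$. \\
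Suppose $D_{h,m}[A,B]$ has depth $t$ and width less than $m$, and let $Z/A$ be its flat of rank $0$. Then $\dim Z\leq m\cdot r(Z)\leq m\dim A$, and $\dim(B/Z)\leq(m-1)h$ by Lemma \ref{l-width}. Hence $mh\leq mt+(m-1)h$, that is, $t\geq h/m$. So Theorem \ref{t-degree} fails for every number larger than $\beta_m$.
\end{example}

Next, Theorem \ref{t-main} has a converse as soon as the rank and the nullity are not small. In that range it is therefore a characterization, up to a polynomial change of the parameters.

\begin{proposition}\label{p-converse}
Suppose $M$ has a minor of depth at most $t$ that is representable over $\F_{q^m}$. If $k\geq2t+1$ and $n-k\geq t+m(t+1)$, then $b(M)\leq1-q^{-s}$ with $s=(2t+1)(mt+m+1)$.
\end{proposition}
\begin{proof}
Let $N=M[A,B]$ be the minor. Its rank $\rho$ satisfies $k-t\leq\rho\leq k$. Let $U$ be a random $k$-dimensional subspace of $E$ and put $U'=((U\cap B)+A)/A$. Then $r(U)\leq r_N(U')+t$. So $U$ is not a basis if $r_N(U')\leq\rho-t-1$. \\
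Given its dimension $u\leq k$, the space $U'$ is uniformly distributed. Generate it by choosing $u$ linearly independent vectors one by one. The first $\rho-t-1$ of them (all of them, if there are fewer) lie in a flat $F$ of $N$ of corank $t+1$. By Lemma \ref{l-width} its codimension is at most $m(t+1)$, so $\dim F\geq k\geq u$. At most $2t+1$ vectors remain. Given that the earlier ones lie in $F$, each of them does so with probability at least $q^{-m(t+1)}(1-q^{-1})\geq q^{-m(t+1)-1}$.
\end{proof}

It is necessary to pass to a minor, and the bounds have to grow at least linearly in $s$.

\begin{example}
Truncate $D_{h,2}$ to rank $h-1$. The result has $D_{h-1,2}$ as a minor of depth $2$, so for large $h$ its proportion of bases stays away from $1$. Its restriction to a basis of $D_{h,2}$ is $U_{h-1,h}$, so its dual has width at least $h$. Therefore it is not representable over any extension of degree less than $h$.
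\end{example}

\begin{example}\label{ex-paving}
Take an MRD code of $k\times k$ matrices with minimum distance $2$, see \cite{Gab}. It has $q^{k(k-1)}$ words $X$, and the row spaces of the matrices $(I_k|X)$ are the non-bases of a $q$-matroid of rank $k$ on $\F_q^{2k}$ in which all other subspaces have the same rank as in $U_{k,2k}$ \cite{GJ,DK}. There are fewer than $4q^{k^2}$ subspaces of dimension $k$, so Theorem \ref{t-main} applies with $s=k+2$. A minor of depth $t<k$ has positive rank, and its hyperplanes have codimension at least $k-t$. If it is representable over $\F_{q^m}$, then $t+m\geq s-2$.
\end{example}

\begin{remark}\label{r-ordinary}
Theorem \ref{t-main} is not the $q$-analogue of a true statement on matroids. Take the direct sum of two arbitrary matroids of rank $k$ on $2k$ elements. Its proportion of bases is at most $\binom{2k}{k}^2/\binom{4k}{2k}$, which tends to $0$.
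\end{remark}

\section{Random flats}\label{sec-random}

The hypothesis of Theorem \ref{t-main} concerns only a small proportion of the subspaces. The goal of this section is to turn it into a property of \emph{all} subspaces.

\begin{definition}
Let $a\geq1$ be an integer and $g>0$ a real number. We call $M$ \emph{$(a,g)$-thin} if every subspace of corank at least $a$ is contained in a subspace $F$ with
\[ 0<\codim F\leq g\cdot\kappa(F). \]
\end{definition}

\begin{theorem}\label{t-thin}
Let $s\geq1$ be an integer. If $b(M)\leq1-q^{-s}$, then $M$ and $M^*$ are $(2s+4,2s+2)$-thin.
\end{theorem}

The advantage of this property is that it passes to minors.

\begin{lemma}\label{l-minor}
Every minor of an $(a,g)$-thin $q$-matroid is $(a,g)$-thin. In particular, no minor is $m$-balanced of rank $a$ with $m>g$.
\end{lemma}
\begin{proof}
For contractions this is clear. For the restriction to $B$, let $A\subseteq B$ with $r(B|A)\geq a$. Choose $J$ with $\dim J=r(J|B)=\kappa(B)$. Then $\kappa(A+J)=r(B|A)$, so there is an $F\supseteq A+J$ with $0<\codim F\leq g\cdot\kappa(F)$. From $r(F)\geq r(F\cap B)+\dim J$ we get $r(B|F\cap B)\geq\kappa(F)>0$. Since $\dim(B/(F\cap B))\leq\codim F$, the space $F\cap B$ is as required. The last statement follows from (\ref{eq-balanced}).
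\end{proof}

Define a random chain of flats $F_0\subset F_1\subset\cdots\subset F_k=E$ as follows. Let $F_0=\cl(\mathbf{0})$, and let $F_{i+1}$ be the closure of $F_i$ together with a uniformly random vector outside $F_i$. Put $c_j=\codim F_{k-j}$, so that $1\leq c_1<c_2<\cdots<c_k$.

\begin{lemma}\label{l-product}
We have $b(M)\geq\Ex\prod_{j=1}^k(1-q^{-c_j})$.
\end{lemma}
\begin{proof}
Choose $v_1,\ldots,v_k\in E$ uniformly and independently. For a fixed maximal chain of flats, the probability that $v_i\in F_i\setminus F_{i-1}$ for all $i$ is
\[ \prod_{i=1}^k\frac{|F_i|-|F_{i-1}|}{|E|-|F_{i-1}|}\cdot\prod_{j=1}^k(1-q^{-c_j}). \]
The first product is the probability of the chain. So the expectation in the statement is the probability that the $v_i$ span a basis. This equals $b(M)$ times the probability that they are linearly independent.
\end{proof}

\begin{lemma}\label{l-count}
Let $F$ be a flat of rank $\rho$ and codimension $c$. Then
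\[ \tfrac14q^{-c\rho}<\Prob(F_\rho=F)\leq q^{-c\rho}. \]
In particular, there are fewer than $4q^{c\rho}$ such flats.
\end{lemma}
\begin{proof}
We have $F_0\subseteq F$. Given $F_i\subseteq F$ with $i<\rho$, the probability that $F_{i+1}\subseteq F$ is $(|F|-|F_i|)/(|E|-|F_i|)$. Because $|F_i|\leq q^{i-\rho}|F|$, this lies between $q^{-c}(1-q^{i-\rho})$ and $q^{-c}$. Now use that $\prod_{j\geq1}(1-q^{-j})>\frac14$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{t-thin})]
Since $b(M^*)=b(M)$, it is enough to treat $M$. We first find many hyperplanes of small codimension, and then apply the pigeonhole principle to them. \\
$\bullet$ Part 1. Note that $k\geq1$. By Lemma \ref{l-product},
\[ q^{-s}\leq1-b(M)\leq\Ex\sum_jq^{-c_j}\leq2\,\Ex\,q^{-c_1}. \]
The values $c_1\geq s+2$ contribute at most $q^{-s}/4$ to $\Ex\,q^{-c_1}$. So there is a $c$ with $1\leq c\leq s+1$ and
\[ \Prob(c_1=c)\,q^{-c}\geq\frac{q^{-s}}{4(s+1)}\geq q^{-2s-2}. \]
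By Lemma \ref{l-count} there are at least $q^{ck-2s-2}$ hyperplanes of codimension $c$. \\
$\bullet$ Part 2. Put $a=2s+4$. Let $\kappa(A)\geq a$ and let $I$ be a basis of $A$. For each hyperplane $H$ of codimension $c$, the space $H\cap I$ is the kernel of a linear map $I\to\F_q^c$. There are at most $q^{c(k-a)}$ such maps. Hence there is a family $\mathcal{H}$ of at least $q^{ca-2s-2}$ of these hyperplanes that all meet $I$ in the same subspace $I_0$, and $\dim(I/I_0)\leq c$. \\
Let $Z$ be the intersection of the members of $\mathcal{H}$ and put $\rho=\kappa(Z)$. Lemma \ref{l-count}, applied to $M/Z$, gives $|\mathcal{H}|<4q^{c(\rho-1)}\leq q^{c\rho+1}$. Therefore
\[ c\rho\geq ca-2s-2=2c^2+2(c-1)(s+1-c)\geq2c^2, \]
so $\rho\geq2c$. Now intersect the members of $\mathcal{H}$ one at a time. Whenever the intersection changes, its corank goes up by at least $1$, because it is a flat, and its codimension goes up by at most $c$. So $\codim Z\leq c\rho$. \\
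Finally, let $F=\cl(Z+I)$. It contains $A$. Since $I_0\subseteq Z$, we have $\kappa(F)\geq\rho-c\geq\rho/2>0$. We conclude that $0<\codim F\leq c\rho\leq(2s+2)\kappa(F)$.
\end{proof}

\section{Spreads}\label{sec-spreads}

In this section we construct the field and the code. One balanced restriction of rank $3$ turns out to be enough, provided that the width is as small as it can be.

\begin{theorem}\label{t-coord}
Suppose that $w(M)\leq m$ and that $M|T$ is $m$-balanced of rank $3$ for some subspace $T$. Then $M$ is representable over $\F_{q^m}$. Moreover, if $M=M(C')$ for a code $C'$ over a finite extension $L'$ of $\F_q$, then $L'$ has a subfield of order $q^m$ and $C'$ has a generator matrix over this subfield.
\end{theorem}

This is related to Segre's theorem that geometric spreads are Desarguesian \cite{Segre}, and to the theorem of Geelen and Kapadia \cite{GK} on extending a representation of a modular plane to a vertically $4$-connected matroid. In our setting there is a direct proof, which rests on the next lemma.

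\begin{lemma}\label{l-skew}
Suppose that $w(M)\leq m$, that $M|P$ is $m$-balanced and that $X$ is skew to $P$. Then $\cl(X+P)=\cl(X)\oplus P$.
\end{lemma}
\begin{proof}
The space $\cl(X)$ is also skew to $P$. So $\cl(X)\cap P$ has rank $0$, and hence is $\mathbf{0}$. By Lemma \ref{l-width}, $\dim(\cl(X+P)/\cl(X))\leq m\cdot r(P)=\dim P$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{t-coord})]
A flat of rank $i$ of $M|T$ has dimension at most $mi$, and by Lemma \ref{l-width} it has codimension at most $m(3-i)$ in $T$. So its dimension is $mi$, and the restriction to it is $m$-balanced. Let $W$ be a flat of rank $2$ of $M|T$, and let $P_0$ be a flat of rank $1$ of $M|T$ that is not in $W$. We call the flats of rank $1$ of $M|W$ \emph{points}. They partition the nonzero vectors of $W$, so there are $q^m+1$ of them.

Pick a nonzero $x_0\in P_0$ and a subspace $B$ with $x_0\in B$ and $\dim B=r(B|W)=k-2$. Put $K=\cl(B)$. Then $P_0\subseteq K$, and $E=K\oplus W$ by Lemma \ref{l-skew}. For a linear map $\gamma$ from a subspace of $K$ to $W$, let $\Gamma_\gamma$ be its graph, which consists of the vectors $x+\gamma(x)$. Define
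\[ \mathcal{G}=\{\gamma\in\Hom(K,W):\Gamma_\gamma\text{ is a flat}\}. \]
For $\gamma\in\mathcal{G}$ the flat $\Gamma_\gamma$ has codimension $2m$, so its corank is at least $2$. Since $\Gamma_\gamma+W=E$, it is skew to $W$. The rest of the proof has five parts. \\
$\bullet$ Part 1: restriction to $B$ is a bijection from $\mathcal{G}$ to $\Hom(B,W)$. \\
Let $\eta\in\Hom(B,W)$. Then $\Gamma_\eta$ has dimension $k-2$ and $\Gamma_\eta+W=B+W$ has rank $k$. So $\Gamma_\eta$ is skew to $W$, and $\cl(\Gamma_\eta)$ is a complement of $W$ by Lemma \ref{l-skew}. It is therefore the graph of a $\gamma\in\mathcal{G}$ that extends $\eta$. The graph of any extension in $\mathcal{G}$ contains $\cl(\Gamma_\eta)$ and has the same dimension, so $\gamma$ is unique. \\
$\bullet$ Part 2: let $P,Q$ be distinct points and let $\pi$ be the projection of $W$ onto $P$ along $Q$. Then $\gamma\in\mathcal{G}$ if and only if $\pi\gamma\in\mathcal{G}$ and $(1-\pi)\gamma\in\mathcal{G}$. \\
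By Lemma \ref{l-skew}, the sum of a point and the graph of a member of $\mathcal{G}$ is a flat. This applies to $K=\Gamma_0$ as well. So the claim follows from the identities
\[ \Gamma_{\pi\gamma}=(\Gamma_\gamma+Q)\cap(K+P),\qquad
\Gamma_\gamma=(\Gamma_{\pi\gamma}+Q)\cap(\Gamma_{(1-\pi)\gamma}+P) \]
and the symmetry between $P$ and $Q$. \\
$\bullet$ Part 3: the field. \\
Using three distinct points, identify $W$ with $D\oplus D$ in such a way that $D\oplus\mathbf{0}$, $\mathbf{0}\oplus D$ and the diagonal are points. The points other than $\mathbf{0}\oplus D$ are then the spaces $P_\varphi=\{(y,\varphi y):y\in D\}$, where $\varphi$ runs through a set $R\subseteq\End(D)$ of size $q^m$ that contains the identity. Let
\[ C_0=\{f\in\Hom(K,D):(f,0)\in\mathcal{G}\}. \]
Apply Part 2 to the three chosen points. It shows that $(f,0)\in\mathcal{G}$, $(f,f)\in\mathcal{G}$ and $(0,f)\in\mathcal{G}$ are equivalent, and that $\mathcal{G}=C_0\times C_0$. The projection onto $\mathbf{0}\oplus D$ along $P_\varphi$ sends $(f_1,f_2)$ to $(0,f_2-\varphi f_1)$. Hence $C_0$ is an additive group that is stable under $R$. So it is stable under the subring $L$ of $\End(D)$ generated by $R$.

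For $f\in C_0$ the kernel $\ker f=K\cap\Gamma_{(f,0)}$ is a flat. Since $P_0$ lies in the closure of each of its nonzero vectors, the map $f|_{P_0}:P_0\to D$ is zero or bijective. By Part 1 there is an $f_0\in C_0$ with $f_0(x_0)\neq0$, so $f_0|_{P_0}$ is bijective. Taking $f=\psi f_0$, we see that every $\psi\in L$ is zero or bijective. So $L$ is a finite division ring, hence a field, and $|L|\leq|D|=q^m$. It follows that $L=R$ and that $D$ has dimension $1$ over $L$. The scalars from $\F_q$ commute with $L$, so they belong to $L$.

We can now identify $D$ with $L=\F_{q^m}$. The points become the $1$-dimensional $L$-subspaces of $W=L^2$. By Part 1, $C_0$ is an $L$-space of dimension $k-2$. \\
$\bullet$ Part 4: the code. \\
Let $C$ be the $k$-dimensional $L$-space of maps from $E=K\oplus L^2$ to $L$ given by
\[ (x,y_1,y_2)\mapsto f(x)+a_1y_1+a_2y_2,\qquad f\in C_0,\quad a_1,a_2\in L. \]
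If $a_1=a_2=0$, the kernel of this map is $\ker f+W$. Otherwise it is $\Gamma_\gamma+Q$, where $Q$ is the point $a_1y_1+a_2y_2=0$ and $\gamma=(f_1,f_2)\in\mathcal{G}$ is chosen with $a_1f_1+a_2f_2=-f$. In both cases the kernel is a flat of $M$, by Lemma \ref{l-skew}.

Let $r'$ be the rank function of $M(C)$. If a vector $x$ lies in $\cl(A)$, then every codeword that vanishes on $A$ vanishes on $x$, so $r'(A+\langle x\rangle)=r'(A)$. Hence along any maximal chain of subspaces, each increment of $r'$ is at most the corresponding increment of $r$. Both sequences of increments add up to $k$. So $r'=r$ and $M=M(C)$. \\
$\bullet$ Part 5: other representations. \\
Let $M=M(C')$. The restriction of $C'$ to $W$ has dimension $2$. It has a basis of maps $\sigma_1(y_1)$ and $\sigma_2(y_2)$, where $\sigma_1,\sigma_2:L\to L'$ are injective and $\F_q$-linear. Scale them so that $\sigma_1(1)=\sigma_2(1)=1$. For $z\in L$ the point $\{(y,zy):y\in L\}$ has rank $1$, which means that $\sigma_2(zy)=\sigma_2(z)\sigma_1(y)$ for all $y$. So $\sigma_1=\sigma_2$, and this map $\sigma$ is an embedding of fields.

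Let $f\in C$ be nonzero on $W$. Then $\ker f$ is a proper flat and $\ker f+W=E$. Some nonzero $f'\in C'$ vanishes on $\ker f$. On $W$, both $f'$ and $\sigma\circ f$ are nonzero combinations of $\sigma(y_1)$ and $\sigma(y_2)$ that vanish on the same point. So they are proportional on $W$, hence on $E$, and $\sigma\circ f\in C'$. The code $C$ has a basis of such maps $f$. Applying $\sigma$ to the corresponding generator matrix gives a generator matrix of $C'$.
\end{proof}

\section{Towers}\label{sec-towers}

We now show that a thin $q$-matroid can be brought into the situation of Theorem \ref{t-coord} by removing a bounded number of dimensions.

\begin{theorem}\label{t-reduce}
Let $a,g\geq1$ and $h\geq3$ be integers, and suppose that $M$ and $M^*$ are $(a,g)$-thin. Then $M$ has a minor $N$ of depth at most $(3a^2+h)(g+1)^2$ for which one of the following holds:
\begin{itemize}
\item[(i)] $N$ has rank $0$.
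\item[(ii)] For some $m\leq g$, the $q$-matroid $N$ has width at most $m$ and has an $m$-balanced restriction of rank $3$, and $D_{h,m}$ is a minor of $M$.
\end{itemize}
\end{theorem}

The tool for this is the following notion. It plays the role that stacks have in the work of Geelen and Nelson on growth rates, see \cite{Nelson}.

\begin{definition}
An \emph{$m$-tower} of height $h$ is a chain $A_1\subseteq B_1\subseteq A_2\subseteq\cdots\subseteq A_h\subseteq B_h$ in which every pair $A_i\subseteq B_i$ is an $m$-step.
\end{definition}

\begin{lemma}\label{l-tower}
If $M$ has an $m$-tower of height $h$, then it has an $m$-balanced minor of rank $h$. If $B_i=A_{i+1}$ for all $i$, then $M[A_1,B_h]$ is such a minor.
\end{lemma}
\begin{proof}
We start with the second statement. Let $A_1\subseteq X\subseteq B_h$. Whenever $X\cap B_i\neq X\cap A_i$, the ranks of these two spaces differ by at least $1$ and their dimensions by at most $m$. So $\dim(X/A_1)\leq m\cdot r(X|A_1)$, with equality for $X=B_h$. \\
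In general, put $B_0=\mathbf{0}$. Choose $I_i\subseteq A_i$ with $\dim I_i=r(I_i|B_{i-1})=r(A_i|B_{i-1})$, and choose $W_i$ with $B_i=A_i\oplus W_i$. The sum of all $I_i$ and $W_i$ is direct. For any nonzero vectors $w_i\in W_i$, induction on $j$ shows that $\sum_{i\leq j}(I_i+\langle w_i\rangle)$ is a basis of $B_j$. Put $Y_0=I_1+\cdots+I_h$ and $Y_j=Y_{j-1}+W_j$. It follows that $Y_0+\langle w_1,\ldots,w_j\rangle$ is a basis of $Y_j$, for every choice of the $w_i$. So each pair $Y_{j-1}\subseteq Y_j$ is an $m$-step, and we are in the previous case.
\end{proof}

By Lemmas \ref{l-minor} and \ref{l-tower}, an $(a,g)$-thin $q$-matroid with integer $g$ has no $(g+1)$-tower of height $a$. Thinness of the dual is used to replace a large contraction by a small one.

\begin{lemma}\label{l-local}
Suppose that $M^*$ is $(a,g)$-thin, and let $A\cap W=\mathbf{0}$. Then there is an $A_0\subseteq A$ with $\dim A_0\leq g\dim W$ and $r(W|A_0)<r(W|A)+a$.
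\end{lemma}
\begin{proof}
By duality and Lemma \ref{l-minor}, in every minor of $M$ each subspace of nullity at least $a$ contains a subspace $X$ with $0<\dim X\leq g\cdot\nu(X)$. \\
Let $I$ be a basis of $A$, so $\nu(I+W)=\dim W-r(W|A)$. Let $Y\subseteq I+W$ be maximal with $\dim Y\leq g\cdot\nu(Y)$. The nullity of $Y'/Y$ in $M/Y$ is $\nu(Y')-\nu(Y)$. So $\nu(Y)>\nu(I+W)-a$, because otherwise we could enlarge $Y$. Let $A_0$ be the projection of $Y$ onto $I$ along $W$. Then $\dim A_0\leq\dim Y\leq g\dim W$. Since $A_0$ is independent and $Y\subseteq A_0+W$,
\[ \dim W-r(W|A_0)=\nu(A_0+W)\geq\nu(Y)>\dim W-r(W|A)-a. \qedhere \]
\end{proof}

\begin{proposition}\label{p-width}
Under the hypotheses of Theorem \ref{t-reduce}, there is a subspace $X$ with $\dim X\leq(a-1)(g+1)(ag+1)$ and $w(M/X)\leq ag$.
\end{proposition}
\begin{proof}
Suppose $M$ has an $(ag+1)$-step $A\subseteq A\oplus W$. Take $A_0$ from Lemma \ref{l-local} and put $X_1=A_0+W$, so $\dim X_1\leq(g+1)(ag+1)$. The minor $M[A_0,X_1]$ has dimension $ag+1$ and rank at most $a$. It is loopless, because $r(\langle x\rangle|A_0)\geq r(\langle x\rangle|A)=1$ for all nonzero $x\in W$. A maximal chain of its flats therefore contains a step of dimension at least $g+1$. So there is a $(g+1)$-step inside $X_1$. \\
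If $w(M/X_1)>ag$, repeat the argument in $M/X_1$. This gives $X_2\supseteq X_1$ with a $(g+1)$-step between $X_1$ and $X_2$, and so on. Since there is no $(g+1)$-tower of height $a$, the process stops after at most $a-1$ rounds.
\end{proof}

\begin{proof}[Proof (Theorem \ref{t-reduce})]
Apply Proposition \ref{p-width} to $M$, and then to the dual of the resulting contraction. We obtain a minor $M_1$ of depth at most $2a(a-1)(g+1)^2$ with $w(M_1)\leq ag$ and $w(M_1^*)\leq ag$.

Let $G_0$ be the ground space of $M_1$. As long as $G_{i-1}$ has positive rank, let $G_i$ be a hyperplane of $M_1|G_{i-1}$ of largest codimension $m_i$. By Lemma \ref{l-width} we have $m_i=w(M_1|G_{i-1})$, so $ag\geq m_1\geq m_2\geq\cdots$. At most $a-1$ terms exceed $g$, because there is no $(g+1)$-tower of height $a$. Put
\[ d=(a-1)ag+(h-1)\frac{g(g+1)}{2}\leq(a(a-1)+h)(g+1)^2. \]
If no value $m\leq g$ occurs $h$ times in the sequence, then the last $G_i$ has rank $0$ and codimension at most $d$ in $G_0$. Restricting to it gives (i).

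Otherwise, let $m\leq g$ be the largest value that occurs at least $h$ times, and let $i$ be the number of terms larger than $m$. Then $M_2=M_1|G_i$ has width $m$, and $G_i$ has codimension at most $d$ in $G_0$. By Lemma \ref{l-tower}, $M_2/G_{i+h}$ is $m$-balanced of rank $h$ and its restriction to $G_{i+h-3}/G_{i+h}$ is $m$-balanced of rank $3$. So it is representable over $\F_{q^m}$ by Theorem \ref{t-coord}. Since it is loopless of dimension $mh$, a generator matrix maps its ground space bijectively to $\F_{q^m}^h$. Hence it is isomorphic to $D_{h,m}$.

Finally, put $A=G_{i+3}$ and write $G_i=A\oplus W$. Then $M_2/A$ is $m$-balanced of rank $3$. The dual $M_2^*$ has width at most $ag$, so it is $(1,ag)$-thin by Lemma \ref{l-width}. Lemma \ref{l-local} gives $A_0\subseteq A$ with $\dim A_0\leq3ag^2$ and $r(W|A_0)\leq3$, where ranks are taken in $M_2$. For every $X\subseteq W$ we have $\dim X\leq m\cdot r(X|A)\leq m\cdot r(X|A_0)$. So the image of $W$ in $N=M_2/A_0$ is $m$-balanced of rank $3$, and (ii) holds.

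In both cases the depth is at most $(2a(a-1)+a(a-1)+h+3a)(g+1)^2$, which is the stated bound.
\end{proof}

We now have all the ingredients for the main theorem.

\begin{proof}[Proof (Theorem \ref{t-main})]
By Theorem \ref{t-thin} we can apply Theorem \ref{t-reduce} with $a=2s+4$, $g=2s+2$ and $h=3$. The depth of $N$ is at most $3(a^2+1)(a-1)^2\leq3a^4=48(s+2)^4$. In case (i), $N$ is represented by the zero code over $\F_q$. In case (ii), it is representable over $\F_{q^m}$ by Theorem \ref{t-coord}.
\end{proof}

\section{The degree of the field}\label{sec-degree}

To prove Theorem \ref{t-degree} we have to exclude large minors $D_{h,m'}$ with $m'\geq m$. For this we repeat the argument of Theorem \ref{t-thin} with flats of higher corank, this time without losing a factor $2$.

\begin{proposition}\label{p-slope}
Let $j,c,u,m$ be positive integers with $j\leq k$ and $c<mj$, and suppose that $\Prob(c_j=c)\geq q^{-u}$. Put $\ell=mc+1$ and $a=j+u+2+(\ell^2+1)c^2$. Then $M$ is $(a,g)$-thin for some $g<m$.
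\end{proposition}
\begin{proof}
Let $\kappa(A)\geq a$, and choose an independent space $I$ of dimension $k-a$ with $A\subseteq\cl(I)$. By Lemma \ref{l-count} there are at least $q^{c(k-j)-u}$ flats of corank $j$ and codimension $c$. As before, there is a family $\mathcal{F}$ of at least $q^{c(a-j)-u}$ of them that all meet $I$ in the same subspace $I_0$, and $\dim(I/I_0)\leq c$.

We claim that for $0\leq i\leq\ell$ some intersection $G$ of $i$ members of $\mathcal{F}$ has corank at least $ij$. For $i=0$ take $G=E$. Suppose we have found $G$ for some $i<\ell$. Since $\codim G\leq\ell c$, at most $q^{\ell^2c^2}$ hyperplanes contain $G$. Let $H$ be one of them. The members of $\mathcal{F}$ inside $H$ give flats of $M[I_0,H]$ of one fixed rank, at most $a+c-j$, and one fixed codimension, at most $c-1$. By Lemma \ref{l-count}, the number of members of $\mathcal{F}$ that lie in a hyperplane containing $G$ is therefore at most
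\[ 4q^{\ell^2c^2+(c-1)(a+c-j)}<q^{c(a-j)-u}, \]
where the inequality holds by the choice of $a$. So there is an $F'\in\mathcal{F}$ with $r(G+F')=k$. By submodularity, $\kappa(G\cap F')\geq\kappa(G)+j$. This proves the claim.

Take $G$ for $i=\ell$ and put $F=\cl(G+I)$. Then $F$ contains $A$ and has codimension at most $\ell c$. Since $I_0\subseteq G$, its corank is at least $\ell j-c>0$. So we can take $g=\ell c/(\ell j-c)$. This is less than $m$, because $\ell(mj-c)\geq\ell>mc$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{t-degree})]
Put $J=s+1$, and let $p$ be the probability that $c_j<mj$ for some $j\leq\min\{J,k\}$. Since $c_j\geq j$, we always have $\sum_{j>J}q^{-c_j}\leq q^{-s}/2$. So Lemma \ref{l-product} gives
\[ \beta_m-q^{-s}\geq b(M)\geq(1-p)(\beta_m-q^{-s}/2)\geq\beta_m-q^{-s}/2-p. \]
Hence $p\geq q^{-s}/2$. It follows that there are $j\leq J$ and $c<mj$ with
\[ \Prob(c_j=c)\geq\frac{q^{-s}}{2mJ^2}\geq q^{-u},\qquad u=s+2mJ^2. \]
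By Proposition \ref{p-slope}, $M$ is $(h,g')$-thin for some $g'<m$ and some $h\geq3$ with $h=O(m^6s^4)$. By Lemma \ref{l-minor} it has no minor $D_{h,m'}$ with $m'\geq m$.

We also have $b(M)\leq1-q^{-s}$. So Theorem \ref{t-reduce} applies with $a=2s+4$, $g=2s+2$ and this value of $h$. It gives a minor $N$ of depth $O(m^6s^6)$. In case (i), $N$ is representable over $\F_q$. In case (ii), it is representable over $\F_{q^{m'}}$ for some $m'$ such that $D_{h,m'}$ is a minor of $M$. We conclude that $m'<m$.
\end{proof}

\section{Rank metric codes and uniform minors}

Theorem \ref{t-main} is informative even if $M$ is known to be representable, because the degree of the given field can be arbitrarily large. It then says that many non-bases can only be caused by a small subfield.

\begin{corollary}
Let $C$ be a code of dimension $k$ over any finite extension $L$ of $\F_q$, with generator matrix $G$. Suppose that $GY^T$ is singular for a proportion at least $q^{-s}$ of the $k\times n$ matrices $Y$ of rank $k$ over $\F_q$. Then after shortening and puncturing in at most $48(s+2)^4$ dimensions, $C$ has a generator matrix over a subfield of $L$ of degree at most $2s+2$ over $\F_q$.
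\end{corollary}
\begin{proof}
The hypothesis says that $b(M(C))\leq1-q^{-s}$. The minor in the proof of Theorem \ref{t-main} is represented by a shortened and punctured code. This code is zero, or the second statement of Theorem \ref{t-coord} applies to it.
\end{proof}

We also find that a single large uniform minor, wherever it is located, controls the whole $q$-matroid.

\begin{corollary}
Suppose $M$ has a minor $U_{d,2d}$ with $d\geq4(s+1)(s+2)$. Then $b(M)>1-q^{-s}$. Moreover, for $e\leq d$ all but a proportion $4q^{e^2-s}$ of the minors $M[A,B]$ with $\dim A=k-e$ and $\dim B=k+e$ are isomorphic to $U_{e,2e}$.
\end{corollary}
\begin{proof}
Put $a=2s+4$ and $g=2s+2$. In $U_{d,2d}$, a subspace of corank between $1$ and $a$ has codimension larger than $d\geq ag$. So $U_{d,2d}$ is not $(a,g)$-thin, and the first statement follows from Theorem \ref{t-thin} and Lemma \ref{l-minor}. \\
For the second we average, as is done for matroids in \cite{PP}. There are fewer than $4q^{e^2}$ subspaces of dimension $k$ between $A$ and $B$. For a random pair $A\subseteq B$, the expected number of non-bases among them is thus less than $4q^{e^2-s}$. If there are none, the minor is $U_{e,2e}$.
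\end{proof}

For ordinary matroids this fails as well, as we see by taking uniform summands in Remark \ref{r-ordinary}.

\section{Further research directions}

We have not determined the best bound in Theorem \ref{t-main}. By Example \ref{ex-paving} the sum of the depth and the degree has to be at least $s-2$, while our proof gives $O(s^4)$. Is the truth linear in $s$? That would describe $q$-matroids in which the proportion of non-bases is only $q^{-\delta n}$, for a small constant $\delta$. \\

Theorem \ref{t-degree} and Example \ref{ex-sharp} single out the numbers $\beta_m$ among the limits of $b(M)$ as the rank and the nullity tend to infinity. It would be interesting to know all these limits. For instance, is the set of limits countable for fixed $q$, and is it well-ordered? \\

The number of bases is a single coefficient of the rank generating polynomial proposed in \cite{JP}. Since this coefficient already detects the presence of a field, one can ask how much more the full polynomial sees. Does it determine, up to a constant factor, the least depth of a minor that is representable over a given field?

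\end{document}
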